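\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{result}{Result}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\trop}{\mathrm{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pysecdec}{py\textsc{SecDec}}
\newcommand{\feyntrop}{\textsc{feyntrop}}

\begin{document}

\begin{center}
{\Large\bf Multi-Loop Contours with Guaranteed Precision across Scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf Contour-deformed Feynman integrals lose numerical precision when their scales are far apart. We construct a contour and a sampling density which need no training and no sign check. Away from Landau singularities, their root-mean-square weight is within a scale-independent factor of the best that any contour with bounded angles and any normalizing flow can reach. For a three-loop example the relative variance falls at least like $1/\log(s/m^2)$, while optimal global shifts with a perfect flow give at least $(s/m^2)/\log^6(s/m^2)$.}

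\tableofcontents

\section{Introduction}

Precision measurements at the LHC increasingly probe the tails of kinematic distributions, where the partonic energy is much larger than the masses in the loops. The corresponding multi-loop integrals depend on many scales, and often they can only be computed numerically~\cite{Heinrich}. The cost of such a calculation is set by its hardest phase-space points, so we need methods whose precision survives a hierarchy of scales.

In Feynman-parameter space, endpoint singularities are treated by sector decomposition~\cite{BH,pysecdec} or tropical sampling~\cite{Borinsky}, and thresholds by deforming the contour along a gradient~\cite{Soper,Mizera,BMT}. Winterhalder et al.~\cite{W} optimized the global deformation parameters and added a normalizing flow. They reduced the error of \pysecdec{} by average factors of 5 to 8, and by up to 30 for individual points, but found growing and fluctuating errors at high energies. Since then, networks have been trained to predict the deformation as a function of the kinematics and of the Feynman parameters~\cite{JMO}, and normalized gradients have been used for complete amplitudes~\cite{Xu}. For classes of integrals the contour can also be avoided by mapping the singular surface to the boundary~\cite{JOS}. To our knowledge, none of these methods comes with a variance bound which is uniform in the scales, or with a bound on what further optimization could gain.

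We provide both. Our contour follows from a weighted least-squares fit to the signs of the monomials of the second Symanzik polynomial. We prove that its weights are bounded uniformly in the scales as long as a condition number stays bounded, and that they are then optimal up to a constant. The condition holds at any loop order in the high-energy limit of one-scale graphs, and in almost all power-law limits of planar graphs with up to five legs. For explicit integrals, the gain over the best possible outcome of the method of Ref.~\cite{W}, and over the \feyntrop{} contour~\cite{BMT}, grows as a power of $s/m^2$. All results are analytic, and we report no numerical experiments.

Several ingredients are borrowed. Deformation by phases is used in Refs.~\cite{Mizera,BMT}, and with constant phases in Ref.~\cite{NP}. Our direction is a natural gradient~\cite{Amari} for the toric metric, which also underlies the condition numbers of Ref.~\cite{MR}. Our sampler is that of Ref.~\cite{Borinsky} with the coefficients kept. Bounding a contour from below with closed forms is an idea of Ref.~\cite{LY}.

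In Section~\ref{sec:int} we fix the notation and introduce two examples. In Section~\ref{sec:new} we construct the method, derive upper and lower bounds, and compare with the established contours. We close with an Outlook.

\section{Multi-loop Feynman integrals}
\label{sec:int}

\subsubsection*{Logarithmic parametrization}

Up to a prefactor, an $L$-loop integral in $D$ dimensions with propagator powers $\nu_e$ is the projective integral of $\prod_e x_e^{\nu_e-1}\,\mathcal U^{\omega-D/2}(\mathcal F-\im0)^{-\omega}$, where $\omega=\sum_e\nu_e-LD/2$. We set one Feynman parameter to unity and write $x_j=e^{u_j}$ for the other $n$. This gives the form
\begin{align}
I=\lim_{\delta\to0^+}\int_{\mathbb R^n}\rd u\,H_\delta(u),\qquad
H_\delta=e^{\nu\cdot u}\prod_i U_i^{\alpha_i}\,(F-\im\delta Q)^{-\omega},\qquad
F=\sum_{a\in\A}c_a\,e^{a\cdot u}.
\label{eq:I}
\end{align}
Here $\A\subset\mathbb Z^n$ is finite, and the real coefficients $c_a\ne0$ carry all the kinematics. The $U_i$ and $Q=\mathcal U\sum_ex_e$ are sums of exponentials with fixed positive coefficients. All powers are real, $\omega>0$, and we write $H=H_0$.

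A sector integral
\begin{align}
I=\int_{[0,1]^n}\rd x\,\prod_jx_j^{\nu_j-1}\;\sU(x)^{\alpha}\,(\sF(x)-\im0)^{-\omega}
\label{eq:sector}
\end{align}
takes the same form in the variables $u_j=\log[x_j/(1-x_j)]$. If $d$ bounds the degree in each variable, the $c_a$ are defined by $\sF=\sum_ac_a\prod_jx_j^{a_j}(1-x_j)^{d-a_j}$. The factors $1+e^{u_j}$ are then among the $U_i$, and $Q=\prod_j(1+e^{u_j})^d$. In both cases the Newton polytope of $Q$ contains $\A$.

Our reference for the size of the integrand is its version with positive coefficients,
\begin{align}
\bar F=\sum_a|c_a|\,e^{a\cdot u},\qquad
h=e^{\nu\cdot u}\prod_iU_i^{\alpha_i}\,\bar F^{-\omega},\qquad
Z=\int_{\mathbb R^n}\rd u\,h .
\end{align}
We assume $Z<\infty$, so the integral has no endpoint divergences. Constants $C,c>0$ and $O(\cdot)$ terms may depend on the graph and the powers, but not on the values of the $c_a$ unless we say so. The hierarchy of scales is measured by $\LL=\log(\max|c_a|/\min|c_a|)$.

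\subsubsection*{Contour deformation and importance sampling}

A contour $\Gamma$ is a map $u\mapsto w(u)\in\mathbb C^n$ with Jacobian $J=\det(\partial w/\partial u)$. Sampling $u$ from a density $q$ gives weights $W=H(w)J/q$, and the Cauchy--Schwarz inequality implies
\begin{align}
\operatorname{Var}W+|I|^2=\mathbb E|W|^2\ \ge\ Z_\Gamma^2,\qquad Z_\Gamma=\int\rd u\,|H(w)\,J| .
\label{eq:floor}
\end{align}
A normalizing flow only changes $q$, and a perfect flow reaches equality. Hence $Z_\Gamma$ is a floor which no training can lower.

The standard contour for eq.~\eqref{eq:sector} is
\begin{align}
z_j=x_j-\im\tau_j,\qquad \tau_j=\lambda_j\,x_j(1-x_j)\,\partial_j\sF,\qquad\lambda_j\ge0 .
\label{eq:std}
\end{align}
Reference~\cite{W} optimizes the constants $\lambda_j$ subject to the sign checks $\Im\sF(z)\le0$ and $\Re\sU(z)\ge0$. We call $\lambda$ admissible if these hold on the whole cube. The \feyntrop{} contour is $X_e=x_e\exp(-\im\lambda\,\partial_eV)$ with $V=\mathcal F/\mathcal U$, and we call it admissible if $\Im V(X)\le0$ everywhere.

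For both contours the Jacobian matrix is $1-\im S$. The matrix $S$ is a real diagonal matrix plus a non-negative diagonal matrix times a Hessian, so it has the eigenvalues of a real symmetric matrix. Therefore
\begin{align}
|\det(1-\im S)|\ge1 .
\label{eq:detone}
\end{align}

\subsubsection*{Example diagrams}

We set $s=1$ and $\rho=m^2/s$. Our first example is the $L$-loop equal-mass banana,
\begin{align}
I_L=\int_{\mathbb R^L}\rd u\,\Big[\rho\,\Big(\sum_{e=1}^{L+1}x_e\Big)\Big(\sum_{e=1}^{L+1}\frac1{x_e}\Big)-1-\im0\Big]^{-L},\qquad x_{L+1}=1 .
\label{eq:banana}
\end{align}
It is proportional to the $(L-1)$-th $s$-derivative of the banana in $D=2$, a customary master integral. The second example is the one-loop triangle of $gg\to H$ in $D=4$, with the propagator between the two gluons squared,
\begin{align}
I_\triangle=\int_0^\infty\rd x_1\,\rd x_2\,\big[\rho\,(1+x_1+x_2)^2-x_1x_2-\im0\big]^{-2}.
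\label{eq:triangle}
\end{align}

\section{Contour deformations from a least-squares fit}
\label{sec:new}

The rotation angles of the standard contours are proportional to derivatives of $\sF$ or $V$. At high energies the hard region limits the size of $\lambda$, and the angles then become tiny in regions where all monomials are small. To avoid this we let the contour depend only on the relative sizes of the monomials.

\subsection{Natural-gradient shift}

At each point $u$ the monomials define probabilities $p_a=|c_a|e^{a\cdot u}/\bar F$ and signs $\sigma_a=\operatorname{sgn}c_a$. We denote averages over $p$ by $\av{\cdot}$ and define
\begin{align}
\bar a=\av a,\qquad f=\av\sigma=\frac F{\bar F},\qquad
g=\av{\sigma\,(a-\bar a)}=\nabla f,\qquad
M=\av{(a-\bar a)(a-\bar a)^T}.
\end{align}
The matrix $M$ is the Hessian of $\log\bar F$. We invert it on the span of the differences of exponents and set
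\begin{align}
t=M^{-1}g,\qquad \psi_a=(a-\bar a)\cdot t,\qquad \gamma^2=g\cdot t=\av{\sigma\psi}=\av{\psi^2}.
\label{eq:t}
\end{align}
This makes $f+\psi_a$ the affine function of $a$ which best fits $\sigma_a$ with weights $p_a$. Let $R$ be the diameter of the set of all exponents in $F$, $Q$ and the $U_i$. Our contour is
\begin{align}
w=u-\im\theta,\qquad \theta=\lambda(u)\,t,\qquad\lambda(u)=\big(1+R^2|t|^2\big)^{-1/2}.
\label{eq:contour}
\end{align}
It has no free parameter. Its Jacobian follows from $\partial_kt=M^{-1}\av{(a-\bar a)(a_k-\bar a_k)(\sigma-f-\psi)}$, so one point costs $O(|\A|n^2+n^3)$ operations.

\subsubsection*{Bounded Jacobian}

The matrix $M$ is nearly singular when the $p_a$ are hierarchical. Nevertheless $t$ stays bounded, by a classical property of least squares~\cite{BT}. Let $X$ be the matrix with rows $(1,a)$, in coordinates on the affine hull of $\A$. We solve the normal equations by Cramer's rule and expand both determinants with the Cauchy--Binet formula. This gives
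\begin{align}
t=\sum_S\pi_S\,t_S,\qquad \pi_S\propto(\det X_S)^2\prod_{a\in S}|c_a|\,e^{a\cdot u},\qquad\sum_S\pi_S=1 .
\label{eq:jacobi}
\end{align}
The sum runs over the maximal affinely independent subsets $S\subset\A$, and $t_S$ is the slope of the affine function which equals $\sigma$ on $S$. The largest $|t_S|$ over all $S$ and all signs is a number $\chi$ which depends only on $\A$. With $e_S=\sum_{a\in S}a$ we find
\begin{align}
\partial_kt=\frac12\sum_{S,S'}\pi_S\pi_{S'}\,(e_S-e_{S'})_k\,(t_S-t_{S'}) .
\label{eq:dt}
\end{align}
Thus $|t|\le\chi$ and $|\partial_kt|\le(n+1)R\chi$. The map $t\mapsto\theta$ does not increase distances, so Hadamard's inequality gives
\begin{align}
|J|\le\big(1+(n+1)^2R^2\chi^2\big)^{n/2},\qquad\text{and}\qquad \big(1+R^2\chi^2\big)^{-1/2}\le\lambda(u)\le1 .
\label{eq:Jbound}
\end{align}

\subsubsection*{Causality}

Next, we follow the deformation $w_\zeta=u-\im\zeta\theta$ for $0\le\zeta\le1$. After removing the common phase $e^{-\im\zeta\bar a\cdot\theta}$, a monomial with exponent $b$ is rotated by the angle $\varphi_b=\zeta\,(b-\bar a)\cdot\theta$. By construction $|\varphi_b|\le1$. Hence no $U_i$ vanishes,
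\begin{align}
\cos(1)\,U_i(u)\le|U_i(w_\zeta)|\le U_i(u).
\label{eq:Ubound}
\end{align}
For the denominator we write
\begin{align}
\Phi=e^{\im\zeta\bar a\cdot\theta}\,\frac{(F-\im\delta Q)(w_\zeta)}{\bar F(u)}
=\av{\sigma e^{-\im\varphi}}-\im\delta\sum_bq_b\,e^{-\im\varphi_b},
\label{eq:Phi}
\end{align}
where the $q_b>0$ are the monomials of $Q(u)/\bar F(u)$. Let $\mu=\zeta\lambda\le1$ and $\delta'=\delta\sum_bq_b\cos\varphi_b$. Equation~\eqref{eq:t} gives $\av{\sigma\varphi}=\mu\gamma^2$ and $\av{\varphi^2}\le\mu\gamma^2$. Using $|\sin\varphi-\varphi|\le\varphi^2/6$ and $1-\cos\varphi\le\varphi^2/2$ we obtain
\begin{align}
-\Im\Phi\ge\tfrac56\,\mu\gamma^2+\delta',\qquad
|\Re\Phi-f|\le\tfrac12\,\mu\gamma^2+\delta'\tan1 .
\end{align}
Since $\tan1<9/5$, these combine to
\begin{align}
|f|+\mu\gamma^2\le|\Re\Phi|+\tfrac95\,|\Im\Phi|\le3\,|\Phi| .
\label{eq:Phibound}
\end{align}
For $\delta>0$, $\Phi$ stays in the open lower half-plane throughout the deformation. The physical branch is therefore $\bar F^{-\omega}e^{\im\omega\zeta\bar a\cdot\theta}\,\Phi^{-\omega}$ with $-\pi\le\arg\Phi\le0$. The branch of $U_i^{\alpha_i}$ is fixed in the same way by eq.~\eqref{eq:Ubound}. No sign check is needed.

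At fixed kinematics and $\delta>0$, the ratio $\bar F/Q$ is bounded, so $\delta'$ is bounded below and $|H_\delta(w_\zeta)|/h$ is bounded above. We apply Cauchy's theorem over the cube $[-T,T]^n$. Because $h$ is integrable, the boundary terms vanish along a sequence $T\to\infty$, and we get $\int\rd u\,H_\delta(u)=\int\rd u\,H_\delta(w)J$. Equations~\eqref{eq:Jbound}, \eqref{eq:Ubound} and~\eqref{eq:Phibound} bound the deformed integrand for all $\delta\ge0$,
\begin{align}
|H_\delta(w)\,J|\le\frac{C\,h}{(|f|+\gamma^2)^\omega}\le C\,\kappa^\omega h,
\qquad
\kappa=\max\Big\{1,\ \sup_u\frac1{|f|+\gamma^2}\Big\}.
\label{eq:key}
\end{align}
If $\kappa<\infty$, dominated convergence gives $I=\int\rd u\,H(w)J$.

Since $|g|^2/R^2\le\gamma^2\le\chi|g|$, the condition number $\kappa$ is large only if $F/\bar F$ and its gradient are small at the same point. These are the Landau equations, measured relative to the local size of the monomials. We show in Section~\ref{sec:scales} that a hierarchy of scales alone does not make $\kappa$ large.

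\subsection{Sampling setup}

\subsubsection*{Tropical density}

It remains to sample from a density close to $h/Z$. We define $h^\trop$ by replacing $\bar F$ and each $U_i$ with its largest term, including the coefficient. We then set $q=h^\trop/Z^\trop$, with $Z^\trop=\int\rd u\,h^\trop$. A sum of $N$ positive terms lies between its largest term and $N$ times that term. If $U_i$ has $N_i$ terms, this gives
\begin{align}
\frac hq\le|\A|^\omega\prod_iN_i^{|\alpha_i|}\;Z .
\label{eq:hq}
\end{align}

The function $\log h^\trop$ is affine on finitely many polyhedra. By integrability it decreases strictly along all their unbounded directions. We triangulate each polyhedron into pieces
\begin{align}
u=v_0+\sum_{i=1}^k\xi_i\,(v_i-v_0)+\sum_{j=1}^{n-k}\xi'_j\,r_j,\qquad\xi_i,\xi'_j\ge0,\quad\sum_i\xi_i\le1,
\end{align}
where $v_0$ is the vertex with the largest $h^\trop$. The number of pieces is bounded independently of the $c_a$. On each piece $h^\trop$ is a product of non-increasing exponentials in the $\xi_i$ and $\xi'_j$, and its integral is elementary. The complete algorithm is:
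\begin{enumerate}
\item Select a piece with probability proportional to its integral.
\item Draw the $\xi'_j$ from their exponential distributions. Draw the $\xi_i$ from their exponentials truncated to $[0,1]$, and repeat until $\sum_i\xi_i\le1$.
\item Compute $w$ and $J$ from eq.~\eqref{eq:contour} and return $W=H(w)J/q$.
\end{enumerate}
A non-increasing density on $[0,1]$ is stochastically smaller than the uniform one, so each attempt in step~2 succeeds with probability at least $1/n!$. The expected number of arithmetic operations per point is thus bounded independently of the scales. Combining eqs.~\eqref{eq:key} and~\eqref{eq:hq} we arrive at our first result.

\begin{result}\label{r:upper}
For $\kappa<\infty$ the algorithm is unbiased, $\mathbb EW=I$, and every weight satisfies $|W|\le C\kappa^\omega Z$.
\end{result}

\subsubsection*{Lattice rule}

For high precision the random points can be replaced by a lattice, following the usual analysis of the trapezoidal rule~\cite{TW}.

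\begin{result}\label{r:lattice}
Let $\kappa<\infty$, $0<\eta<1/2$ and $T=\log(2\kappa/\eta)$. A truncated cubic lattice with at most $C[\kappa T(\LL+T)]^n$ points gives $I$ with an error below $\eta Z$.
\end{result}

By eq.~\eqref{eq:jacobi}, $t$ extends holomorphically to $u+\im v$ with $|v|\le c$, and $t(u+\im v)=t(u)+O(|v|)$. The same then holds for $\theta$, and $J$ stays bounded on a slightly smaller tube. Consequently $F(w)$ changes by $O(|v|)\bar F$ and $U_i(w)$ by $O(|v|)U_i$. By eqs.~\eqref{eq:Ubound} and~\eqref{eq:Phibound}, $H(w)J$ is holomorphic and bounded by $C\kappa^\omega h(u)$ for $|v|\le c/\kappa$. Its Fourier transform at frequency $k$ is then at most $C\kappa^\omega Ze^{-c|k|/\kappa}$. By Poisson summation, a lattice spacing $c/(\kappa T)$ gives an error below $\eta Z/2$.

If all coefficients equal one, $\log h^\trop$ is homogeneous of degree one, and integrability forces $h\le Ce^{-c|u|}$. Restoring the coefficients gives $h\le CZe^{\omega\LL-c|u|}$. Dropping the points with $|u|>C(\LL+T)$ therefore costs less than $\eta Z/2$, which proves the result.

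\subsection{Limits of any contour optimization}

A network might find a much better contour than eq.~\eqref{eq:contour}. To exclude this, we consider all contours $w=u+\Delta(u)$, where the complex displacement $\Delta$ is bounded and locally Lipschitz, with derivatives growing at most exponentially. The sizes of these bounds play no role. We only fix a number $\Theta>0$ with $|\Im\Delta_j|\le\Theta$.

This class contains every sector contour $z=x-\im\tau(x)$ with Lipschitz $\tau_j$ vanishing at $x_j=0,1$. Indeed, $\Delta_j=\log(z_j/x_j)-\log[(1-z_j)/(1-x_j)]$ is bounded, and we can take $\Theta=\pi$. In particular it contains the global and the local networks of Refs.~\cite{W,JMO}, for any size and any training.

\begin{result}\label{r:lower}
There is a constant $\beta$, independent of the kinematics, such that every contour in this class satisfies
\begin{align}
Z_\Gamma\ge\big(2e^{\beta\Theta}\big)^{-n}Z .
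\end{align}
Hence the root-mean-square weight of our algorithm is at most $C\kappa^\omega e^{n\beta\Theta}$ times that of any such contour with any sampling density.
\end{result}

For the proof we split off the numerator. Let $P=\prod_iU_i^{k_i}$ with $k_i=\max\{0,\lceil\alpha_i\rceil\}$, and let $h_0=h/P$. Only non-positive powers of $U_i$ and $\bar F$ occur in $h_0$. The triangle inequality then gives, on every branch,
\begin{align}
|H(w)|\ge|P(w)|\,h_0(\Re w).
\label{eq:Hlow}
\end{align}
The derivatives of $\log U_i$ and $\log\bar F$ are averages of exponents, so $|\partial_j\log h_0|\le\beta$ for a constant $\beta>0$.

We probe the contour with complex Gaussians, as in Ref.~\cite{BTr},
\begin{align}
G_v(w)=\Big(\frac\beta{2\pi\Theta}\Big)^{n/2}\exp\Big[-\frac\beta{2\Theta}\sum_j(w_j-v_j)^2\Big],\qquad v\in\mathbb R^n .
\end{align}
The product $G_vP$ is entire and decays rapidly, and $P$ is convex on $\mathbb R^n$. Cauchy's theorem and Jensen's inequality give
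\begin{align}
\int\rd u\,J\,G_v(w)P(w)=\int\rd u\,G_v(u)P(u)\ge P(v).
\end{align}
We multiply by $h_0(v)$ and use eq.~\eqref{eq:Hlow} together with $|G_v(w)|\le e^{n\beta\Theta/2}G_v(\Re w)$,
\begin{align}
h(v)\le e^{n\beta\Theta/2}\int\rd u\,|H(w)J|\;G_v(\Re w)\,\exp\Big[\beta\sum_j|v_j-\Re w_j|\Big].
\end{align}
Integrating over $v$ produces a factor of at most $2e^{\beta\Theta/2}$ per coordinate, which proves the bound. The second statement follows from Result~\ref{r:upper} and eq.~\eqref{eq:floor}.

\subsubsection*{Near thresholds}

Close to a threshold $\kappa$ is large, and Results~\ref{r:upper} and~\ref{r:lower} no longer match. We can still compare with the standard contour directly. Let $\|c\|=\max_a|c_a|$, so that the natural size of the $\lambda_j$ is $1/\|c\|$.

\begin{result}\label{r:point}
Consider a sector integral at any kinematics, and a standard contour with $\lambda_j\|c\|\le\Lambda$ and $|\sU(z)|\ge\sU(x)/\Lambda$. At every point, the modulus of our integrand is at most $C_\Lambda$ times that of the standard integrand. The constant $C_\Lambda$ is independent of the kinematics, including $\kappa$.
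\end{result}

Let $\bar\sF(x)$ be $\sF$ with $c_a$ replaced by $|c_a|$, and let $y_j=x_j(1-x_j)$. Then $g_j=y_j(\partial_j\sF-f\,\partial_j\bar\sF)/\bar\sF$. The variance $M_{jj}$ is at most $\av{a_j^2}$ and at most $\av{(d-a_j)^2}$, so $M_{jj}\le C\|c\|\,y_j/\bar\sF$. From $g=Mt$ and Cauchy--Schwarz we have $g_j^2\le\gamma^2M_{jj}$, and hence
\begin{align}
y_j\,(\partial_j\sF-f\,\partial_j\bar\sF)^2\le C\|c\|\,\bar\sF\,\gamma^2 .
\end{align}
Moreover $y_j|\partial_j\bar\sF|\le d\,\bar\sF$ and $|\partial_j\bar\sF|\le C\|c\|$. With $f^2\le|f|$ this yields $y_j(\partial_j\sF)^2\le C\|c\|\,\bar\sF\,(|f|+\gamma^2)$. Since $|\tau|\le C\Lambda$, Taylor's theorem gives
\begin{align}
|\sF(z)|\le|\sF|+\sum_j|\tau_j\,\partial_j\sF|+C_\Lambda\|c\|\,|\tau|^2\le C_\Lambda\,\bar\sF\,(|f|+\gamma^2).
\end{align}
The ratios $|z_j|/x_j$ and $|\sU(z)|/\sU(x)$ are bounded above and below, and eq.~\eqref{eq:detone} controls the Jacobian. In the variables $u$, the standard integrand therefore has modulus at least $h/[C_\Lambda(|f|+\gamma^2)^\omega]$. Comparing with eq.~\eqref{eq:key} proves the result.

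\subsection{Hierarchies of scales}
\label{sec:scales}

We now consider limits $\rho\to0$ with $c_a=\hat c_a\,\rho^{r_a}(1+o(1))$ and $\hat c_a\ne0$, as in the geometric method of regions~\cite{PS}.

\begin{result}\label{r:kappa}
The condition number stays bounded as $\rho\to0$, unless there is a non-empty $\B\subset\A$ such that
\begin{enumerate}
\item[(i)] $r_a$ is an affine function of $a$ on $\B$, and
\item[(ii)] $\hat F_\B=\sum_{a\in\B}\hat c_a\,e^{a\cdot u}$ has a real zero with vanishing gradient.
\end{enumerate}
\end{result}

If $\kappa$ is unbounded, there is a sequence of pairs $(\rho,u)$ with $\rho,f,g\to0$. Along a subsequence $p_a\to p_a^*$, and we let $\B$ be the support of $p^*$. Then
\begin{align}
\sum_{a\in\B}\sigma_ap^*_a=0,\qquad\sum_{a\in\B}\sigma_ap^*_a\,a=0 .
\label{eq:balance}
\end{align}
On $\B$, the quantities $\log(p_a/|\hat c_a|)=r_a\log\rho+a\cdot u-\log\bar F+o(1)$ converge. We project this relation orthogonally to the affine functions of $a$. The left side stays bounded while $\log\rho$ diverges, so the projection of $r$ vanishes, which is~(i). The projection of the left side then tends to zero. This means $p_a^*\propto|\hat c_a|e^{a\cdot u^*}$ for some $u^*$, and eq.~\eqref{eq:balance} becomes~(ii).

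To apply the result, recall that the monomial of $\mathcal F$ belonging to a spanning two-forest has the coefficient $\sum_{e\in\mathrm{cut}}m_e^2-p_{\mathrm{cut}}^2$, and that all other coefficients are non-negative. This gives two large classes at any loop order.
\begin{itemize}
\item \emph{One hard scale.} For two-point graphs, and for three-point graphs with two light-like legs, $\kappa$ is bounded as $s\to\infty$ at fixed masses. The graph need not be planar. Here $r_a=0$ for negative and $r_a=1$ for positive coefficients. By~(i) and eq.~\eqref{eq:balance} we would have $\sum\sigma_ap_a^*r_a=0$, so $\B$ contains no positive term. This contradicts $\sum\sigma_ap_a^*=0$.

\item \emph{Independent invariants.} Let all masses and invariants scale as fixed powers of $\rho$. Suppose that each coefficient is either non-negative or contains a cut invariant which can be varied independently. Then $\kappa$ is bounded for almost all leading values $\hat s_k$ of these invariants. To see this, note that (ii) requires a negative coefficient in $\B$. Thus $\hat F_\B=G_1-\hat s_kG_2$ for some $k$, with $G_2>0$, and (ii) makes $\hat s_k$ a critical value of $G_1/G_2$. By Sard's theorem these values have measure zero, and there are only finitely many $\B$.
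\end{itemize}
The second class contains the planar graphs with up to five legs, whose cuts depend only on the $p_i^2$ and the independent invariants $(p_i+p_{i+1})^2$. Each leg can be off-shell, light-like, or the on-shell end of a massive line which continues through the graph to another leg. In the last case the cut which isolates the leg crosses that line, so its coefficient is non-negative. Together, the two classes contain all four graphs studied in Ref.~\cite{W} and both of our examples. Some restriction is necessary, since non-planar graphs can be pinched for generic invariants~\cite{GHJM}.

\subsection{Performance}

Finally, we show that the established contours miss the optimal order by a power of $s/m^2$, even with the best parameters and a perfect flow. Throughout, $\rho$ is sufficiently small, and $\LL=\log(1/\rho)+O(\rho)$.

\subsubsection*{Banana}

\begin{result}\label{r:banana}
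For $I_L$ with $L\ge3$, our algorithm has $\operatorname{Var}W/|I_L|^2\le C/\LL$. In each Hepp sector, every admissible standard contour with every sampling density has a relative variance of at least
\begin{align}
c\,\LL^{-2L}\,\Big(\frac s{m^2}\Big)^{2(l-1)^2/l},\qquad l=L-1 .
\label{eq:gap}
\end{align}
If only the sign of $\Im\sF$ is checked, the same holds for $L\ge4$ with $l=L-2$.
\end{result}

At three loops, the statistical error for a fixed number of points improves by a factor of at least $c\,(s/m^2)^{1/2}/\LL^{5/2}$. The lower bound also applies to networks which predict constant $\lambda_j$ from the kinematics~\cite{JMO}.

We start with our algorithm. Up to an overall factor $1+O(\rho)$, we have $F=e^{-\LL}\sum_{i\ne j}x_i/x_j-1$. Let $\|u\|=\max_{i,j}(u_i-u_j)$ with $u_{L+1}=0$. The ball $\|u\|\le r$ has volume $(L+1)r^L$, and $h^\trop=\min\{1,e^{L(\LL-\|u\|)}\}$. Therefore $Z^\trop=(L+1)\LL^L+O(\LL^{L-1})$, and the region $\|u\|>\LL$ contributes $O(\LL^{L-1})$. The ratio $Y=W/Z^\trop$ is bounded, because $\kappa$ is.

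For $\|u\|\le\LL$ we have $|F(w)|\ge c$, and hence $F(w)^{-L}=(-1)^L+O(e^{\|u\|-\LL})$. For the Jacobian we use eq.~\eqref{eq:dt} and $\pi_S\pi_{S'}\le\exp(-|\log(\pi_S/\pi_{S'})|)$. In each contributing term the logarithm is affine in $u$, with the non-zero integer gradient $e_S-e_{S'}$. Thus $|J-1|$ is bounded by a fixed number of terms, each decaying exponentially with the distance from a hyperplane. All these corrections, and their squares, integrate to $O(\LL^{L-1})$ over the ball. It follows that $\mathbb E|Y-(-1)^L|^j=O(1/\LL)$ for $j=1,2$. This gives the variance bound, together with
\begin{align}
I_L=(-1)^L(L+1)\,\LL^L\,\big(1+O(1/\LL)\big).
\label{eq:IL}
\end{align}

We turn to the standard contour. The $(L+1)!$ Hepp sectors are identical. With Feynman parameters $(1,x_1,x_1x_2,\dots)$, each has the integrand $\Pi^{L-1}(\sF-\im0)^{-L}$, where
\begin{gather}
\sF=\rho\,P_1P_2-\Pi,\qquad\Pi=x_1\cdots x_L,\\
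P_1=1+x_1+x_1x_2+\dots+\Pi,\qquad \sU=P_2=1+x_L+x_Lx_{L-1}+\dots+\Pi .\nonumber
\end{gather}

First, only a few $\lambda_j$ can exceed a large constant $\lambda_0$. For a chosen set of such indices we take $x_j=1-T/\lambda_j$, and we set the other $x_j$ to one. The chosen $z_j$ are then as close to $1+\im T$ as we wish, for $\lambda_0$ large and $\rho$ small. With two indices and $T=L+1$, the limiting value of $\Re\sU$ is at most $L+1-T^2<0$. With three indices and $T=2$, the limiting value of $\sF$ is $-(1+2\im)^3=11+2\im$. So at most $k=1$ parameter exceeds $\lambda_0$, or at most $k=2$ if only $\Im\sF$ is checked.

Let $\mathcal K$ contain the indices of the $k$ largest parameters, and let $\mathcal J$ contain the other $l=L-k\ge2$. We set $\varepsilon=\rho^{1-1/l}$ and select a patch of the cube as follows. For $i\in\mathcal K$ we require
\begin{align}
1-x_i\le\frac{\varepsilon}{1+\lambda_i\rho}.
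\end{align}
All but one of the $x_j$ with $j\in\mathcal J$ lie in $[\rho^{1/l},2\rho^{1/l}]$. Since $1\le P_1P_2\le(L+1)^2$, the polynomial $\sF$ at $x_{\mathcal K}=1$ has a root of order $\rho^{1/l}$ in the remaining variable. We keep that variable within a relative distance $\varepsilon$ of the root. The patch has a volume of order $\rho\,\varepsilon^{k+1}/\prod_{i\in\mathcal K}(1+\lambda_i\rho)$.

On the patch $\Pi$ is of order $\rho$, and
\begin{align}
\sF=O(\rho\varepsilon),\qquad\partial_j\sF=O(\rho/x_j),\qquad\partial_j\partial_{j'}\sF=O\big(\rho/(x_jx_{j'})\big).
\end{align}
Equation~\eqref{eq:std} then gives $z_j=x_j(1+O(\varepsilon))$ for all $j$, so $\sF(z)=O(\rho\varepsilon)$ as well.

For the Jacobian let $D_j=\lambda_jx_j(1-x_j)$. The matrix $\partial\tau/\partial x$ has the eigenvalues of the symmetric matrix
\begin{align}
\delta_{jj'}\,\lambda_j(1-2x_j)\,\partial_j\sF+\sqrt{D_jD_{j'}}\;\partial_j\partial_{j'}\sF .
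\end{align}
The second term is $O(\varepsilon)$, because $\sqrt{D_j}/x_j\le C\rho^{-1/(2l)}$ for all $j$. For $i\in\mathcal K$ we have $\partial_i\sF=\rho\,[\partial_i(P_1P_2)-P_1P_2+O(\varepsilon)]$. In the limit $x_{\mathcal J}\to0$, $x_{\mathcal K}\to1$, the variable $x_i$ survives in at most one of $P_1$ and $P_2$, and it does not occur in the constant term. So $\partial_i(P_1P_2)\le P_1P_2-1$ in this limit, and $|\partial_i\sF|\ge\rho/2$ on the patch. Hence $|\det(\partial z/\partial x)|\ge c\prod_{i\in\mathcal K}(1+\lambda_i\rho)$. The $\lambda_i$ cancel against the volume, and
\begin{align}
Z_\Gamma\ge c\;\frac{\rho^{L-1}}{(\rho\varepsilon)^L}\;\rho\,\varepsilon^{k+1}=c\,\rho^{-(l-1)^2/l}.
\end{align}
With eqs.~\eqref{eq:floor} and~\eqref{eq:IL} this proves eq.~\eqref{eq:gap}.

\subsubsection*{Triangle}

\begin{result}\label{r:triangle}
For $I_\triangle$, our weights satisfy $|W|\le C\LL/\rho$. Every admissible \feyntrop{} contour with every sampling density has a standard deviation of at least $c\,\rho^{-3/2}$.
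\end{result}

We have $\bar F\ge c\,[\rho(1+x_1^2+x_2^2)+x_1x_2]$. In polar coordinates this gives
\begin{align}
Z\le\frac C\rho\int_0^{\pi/2}\frac{\rd\phi}{\rho+\sin\phi\cos\phi}\le\frac{C\LL}\rho .
\end{align}
Results~\ref{r:upper} and~\ref{r:kappa} give the first claim, and also $|I_\triangle|\le C\LL/\rho$.

For \feyntrop{} we have $V=\rho\,\mathcal U-x_1x_2/\mathcal U$ with $\mathcal U=x_1+x_2+x_3$. Consider the points $(\xi,1-\xi,0)$ with $1/8\le\xi\le1/4$. The phase of $X_1$ is $\lambda[(1-\xi)^2-\rho]$, which varies by $13\lambda/64$. For $\lambda\ge31$ there is therefore a point with $X_1=-\im\xi$. Since $|X_1/X_2|\le1/3$, at this point
\begin{align}
\Im V(X)\ge\xi\,\Re\frac1{1+X_1/X_2}-\rho\ge\frac3{32}-\rho>0 .
\end{align}
Admissibility thus requires $\lambda<31$.

Now let $x_3=1$ and $\sqrt\rho\le x_1\le2\sqrt\rho$, and keep $x_2$ within a distance $\rho$ of the root of $\mathcal F$ which is of order $\sqrt\rho$. This patch has an area of order $\rho^{3/2}$. On it all $\partial_eV$ are $O(\sqrt\rho)$, so $\mathcal F(X)=O(\rho^{3/2})$. With eq.~\eqref{eq:detone} we find $Z_\Gamma\ge c\,\rho^{-3/2}$, and eq.~\eqref{eq:floor} gives the second claim.

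\section{Outlook}

We have shown that the loss of precision at high energies can be removed by an explicit contour. A least-squares fit defines a causal deformation for any graph, and a coefficient-dependent tropical density turns it into bounded weights. Whenever the condition number is bounded, the smallest achievable root-mean-square weight is of the order of $Z$, and our algorithm attains this order. Optimized global shifts with a flow can miss it by a power of $s/m^2$.

Our statements have definite limits. They concern integrals without endpoint divergences, so divergent integrals first need a quasi-finite basis~\cite{MPS}. The optimality refers to the second moment of the weights, and it implies a bounded relative error only when $|I|$ is comparable to $Z$. It does not cover methods which change the integrand, such as control variates or Ref.~\cite{JOS}. The constants are worst-case values and grow quickly with the graph, so only an implementation can tell at which energy the gain sets in. Such an implementation should use a stable solver for hierarchically weighted least squares~\cite{HV}. Neural networks remain useful for improving the constants, and for sampling close to Landau singularities, where Result~\ref{r:point} allows them to be used with the new contour.

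\end{document}
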